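# Long Directed Paths between Terminals: Square-Root Algorithms on Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long Directed $(s,t)$-Path asks whether a digraph has a simple path with *at least* $k$ arcs between two given terminals. Paths with *exactly* $k$ arcs can be found in subexponential parameterized time on planar digraphs. Those algorithms do not handle "at least $k$", because a solution may be far longer than $k$ and cannot be truncated. The best published bound has remained $2^{O(k)}n^{O(1)}$, even in the plane. We give a randomized algorithm with running time $2^{O(\sqrt k\log^3k)}n^{O(1)}$ for digraphs of bounded genus. The same bound follows for Longest Detour on planar digraphs.

Without terminals, the method also handles arc weights and all proper minor-closed classes. There we reduce the search for a minimum-weight cycle with at least $k$ arcs, deterministically and in polynomial time, to the search for cycles with $O(k)$ arcs. Both proofs start from the window argument of Fomin, Golovach, Lochet, Sagunov, Simonov and Saurabh for directed detours.

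## 1 Introduction

On planar graphs, many parameterized problems can be solved in time exponential only in about the square root of the parameter. For undirected paths and cycles this follows from bidimensionality [3]. For directed paths it does not, and Dorn et al. [5] highlighted the planar directed case as an open problem. It was resolved by pattern covering [9], and the solution now extends to every proper minor-closed class [18].

These algorithms search for a subgraph with $O(k)$ vertices. This is enough when the ends of the path are free, since a path with at least $k$ arcs contains one with exactly $k$ arcs. It is not enough when the ends are prescribed.

> **Long Directed $(s,t)$-Path**  **Parameter:** $k$
> **Input:** A digraph $G$, distinct vertices $s,t$, and an integer $k$.
> **Task:** Decide whether $G$ has an $(s,t)$-path with at least $k$ arcs.

Fomin et al. [11] solved this problem in time $4.884^kn^{O(1)}$. To our knowledge, no $2^{o(k)}n^{O(1)}$ algorithm has been published even for planar digraphs.

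The very long solutions are a separate source of difficulty. Take a $k$-vertex instance of directed 2-Disjoint Paths with pairs $(s_1,t_1)$ and $(s_2,t_2)$, and add a new path of length $k^{10}$ from $t_1$ to $s_2$. Every $(s_1,t_2)$-path now has fewer than $k$ arcs or at least $k^{10}$ arcs. Deciding whether there is one of the second kind is NP-hard [12].

**Our results.** Our first main result (Theorem 1) is a randomized algorithm for Long Directed $(s,t)$-Path with running time $2^{O(\sqrt k\log^3k)}n^{O(1)}$ on digraphs of bounded Euler genus. Up to logarithmic factors in the exponent, this matches the published bounds for paths with exactly $k$ arcs.

The theorem also applies to Longest Detour, which asks for an $(s,t)$-path of length at least $\operatorname{dist}_G(s,t)+k$. On planar digraphs we improve the $2^{O(k)}n^{O(1)}$ algorithms of [8, 15] to the bound above (Corollary 1).

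Our second result concerns a weighted problem without terminals.

> **Lightest Long Cycle**  **Parameter:** $k$
> **Input:** A digraph $G$ with nonnegative integer arc weights, and an integer $k$.
> **Task:** Find a cycle of minimum weight among those with at least $k$ arcs.

On $H$-minor-free digraphs, we reduce this problem in deterministic polynomial time to finding lightest cycles with $O(k)$ arcs (Theorem 2). Since the overhead is polynomial, we again obtain running time $2^{O(\sqrt k\log^3k)}n^{O(1)}$ (Corollary 2).

**Our approach.** Fomin, Golovach, Lochet, Sagunov, Simonov and Saurabh [8] find detours in two stages. They first exclude a window of lengths just above the threshold, using an exact algorithm. A shortest solution then has so much slack that a local shortcut would produce another solution. This forces it to follow BFS levels, and lets them replace parts of it by paths that are easy to find.

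We use the same two stages. After excluding the lengths $k,\dots,4k$, we would like to find the first and last $2k$ arcs of a solution by pattern covering, and then join them by breadth-first search. The danger is that the two pieces we find block the long middle part.

BFS levels show that a piece can reach the middle only by travelling around a triangle formed by three connected sets: the beginning, the end and the middle of the solution. On a surface of Euler genus $g$, at most $2g+2$ faces touch all three sets. Consequently, the function that counts turns around the triangle is equivalent to one of polynomially many candidates. We try them all and search only for pieces that make the correct number of turns.

For cycles, minimality gives a circle of many connected zones in place of the triangle. The additional zones let us handle the apices and vortices of the graph minor structure theorem.

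**Related work.** Replacing an initial segment of a shortest solution is a standard step for long directed cycles and paths; see Gabow and Nie [13] and [10, 11, 23]. Detours were introduced by Bezáková et al. [2]. Jacob, Włodarczyk and Zehavi [16] refined the reduction of [8] so that it needs only two disjoint paths.

Enumerating homology types goes back to Schrijver [22], and shortest paths in homology covers were used by Erickson and Nayyeri [7]. Bounding the number of faces that touch three connected sets by excluding $K_{3,r}$ is also a familiar argument. Our contribution is to show that such a homology class controls the unbounded part of a long solution.

Nederlof [20] gave deterministic subexponential algorithms for small patterns in planar graphs. Ajaykrishnan et al. [1] recently obtained subexponential algorithms for paths and long cycles in arbitrary undirected graphs, assuming a tensor contraction bound. They also showed that a deterministic algorithm of this kind for directed $k$-paths would imply $\mathsf{FPT}=\mathsf{W}[1]$. Some restriction on the digraph thus appears necessary.

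Section 2 collects our tools. Section 3 treats paths between terminals, Section 4 treats weighted cycles, and Section 5 lists open questions.

## 2 Preliminaries

**Graphs.** Digraphs have no loops or parallel arcs, but may have opposite arcs. Paths and cycles are simple. In a digraph, all paths, cycles and walks are directed, and *length* means the number of arcs. We write $P[x,y]$ for a subpath and $\circ$ for concatenation. Genus and excluded minors refer to the underlying undirected graph. For fixed $g$, a drawing in a surface of Euler genus at most $g$ can be found in linear time if one exists [19].

**Surfaces and cochains.** The *facial walks* of a graph drawn in a surface are the closed walks traced by the boundary components of a thin neighbourhood of the drawing. Together they traverse each edge twice. If a component has $n'$ vertices, $m'$ edges and $f'$ facial walks, put $g'=2-n'+m'-f'$. The sum of $g'$ over the components is at most the Euler genus of the surface.

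Alongside each facial walk we can draw a new vertex adjacent to all vertices of that walk, simultaneously and without crossings. To do so, draw a path parallel to the walk, join it to the walk, and contract it.

A *cochain* on an undirected graph assigns values $\varphi(x,y)=-\varphi(y,x)$ to ordered pairs of adjacent vertices. The values lie in $\mathbb Z$ or $\mathbb Z_q$. We write $\varphi(W)$ for the sum along a walk $W$.

Two cochains are *equivalent* if their difference is a *coboundary*, that is, has the form $(x,y)\mapsto\sigma(y)-\sigma(x)$. Equivalent cochains agree on closed walks. A cochain $\varphi$ *charges* a facial walk $W$ if $\varphi(W)\ne0$.

**Lemma 1.** *Let $R$ be an $n$-vertex graph drawn in a surface of Euler genus at most $g$. Let $S$ be a maximal forest of $R$, let $q$ be prime, and let $b\ge0$. In time $(nq)^{O(g+b+1)}$ one can list $\mathbb Z_q$-cochains vanishing on $S$ such that every cochain charging at most $b$ facial walks is equivalent to one on the list.*

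*Proof.* Every cochain is equivalent to exactly one that vanishes on $S$. On a component with parameters $n',m',f'$, the cochains vanishing on $S$ form a space of dimension $m'-n'+1$.

The $f'$ equations $\varphi(W)=0$ have rank at least $f'-1$. Indeed, take a rooted spanning tree of the dual graph. Each non-root facial walk traverses the edge dual to its parent edge exactly once, which gives a triangular subsystem. Coboundaries satisfy all the equations, so the rank is the same on the cochains vanishing on $S$.

The solution space therefore has dimension at most $g'$ on each component, and at most $g$ overall. Dropping at most $b$ equations leaves dimension at most $g+b$. We list all solutions for every choice of dropped equations. ∎

**Small patterns.** We use the following theorem of Marx, Pilipczuk and Pilipczuk.

**Proposition 1** ([18]). *For every graph $H$ there is a randomized polynomial-time algorithm that, given an $H$-minor-free graph $G$ and $m\ge2$, outputs an induced subgraph $G'$ and a tree decomposition of $G'$ of width $O(m\log m)$ with the following property. For every set $Z$ of at most $m$ vertices, with probability at least $\big(m^{O(\sqrt m\log m)}n^{O(1)}\big)^{-1}$, we have $Z\subseteq V(G')$ and every bag contains $O(\sqrt m\log^2m)$ vertices of $Z$.*

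**Lemma 2.** *Fix $H$. Let $D$ be an $m$-vertex directed cycle or a disjoint union of at most two directed paths, with its arcs divided into at most four classes. Suppose we are given an $H$-minor-free weighted digraph $G$, a $\mathbb Z_q$-cochain $\varphi$ with $q=n^{O(1)}$, prescribed images for some vertices of $D$, and a prescribed $\varphi$-sum for each class.*

*If $G$ has a copy of $D$ satisfying these prescriptions, then a lightest one can be found with probability at least $2/3$ in time $2^{O(\sqrt m\log^3m)}$ times a polynomial in the input size. An invalid copy is never returned.*

*Proof.* Apply Proposition 1 with $Z$ the vertex set of a lightest copy, and let $m'=O(\sqrt m\log^2m)$ be the bound on its intersection with a bag. We run the usual subgraph isomorphism dynamic program on the decomposition. A state records:

- an injection from at most $m'$ vertices of $D$ into the current bag;
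- for each of the at most $m'+2$ components of the rest of $D$, whether it has been mapped to already forgotten vertices;
- the four partial $\varphi$-sums.

For each state we keep the minimum weight. There are $m^{O(m')}q^4$ states per bag, and the transitions take time polynomial in this number. We repeat the sampling $m^{O(\sqrt m\log m)}n^{O(1)}$ times. ∎

By further repetition we make the error probability small enough for a union bound over all calls to Lemma 2.

**Excluded minors.** A graph $T$ is *$h$-almost-embeddable* if there is a set $X_0$ of at most $h$ *apices* such that $T-X_0$ is an edge-disjoint union $T_0\cup T_1\cup\dots\cup T_r$, with $r\le h$, satisfying the following conditions.

- $T_0$ is drawn in a surface of Euler genus at most $h$.
- The *vortices* $T_1,\dots,T_r$ are vertex-disjoint, and are assigned disjoint closed discs.
- The disc of $T_i$ meets the drawing exactly in the *society vertices* $V(T_0)\cap V(T_i)$, which appear on its boundary in an order $u_1,\dots,u_m$.
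- $T_i$ has a path decomposition $B_1,\dots,B_m$ with $u_j\in B_j$ and $|B_j|\le h$.

In a tree decomposition, an *adhesion set* is the intersection of two adjacent bags. The *torso* of a bag is the subgraph it induces, with its adhesion sets turned into cliques.

**Proposition 2** ([21]; algorithmic versions in [4, 14]). *For every $H$ there is $h$ such that every $H$-minor-free graph has a tree decomposition with adhesion sets of size at most $h$ and $h$-almost-embeddable torsos. The decomposition and the almost-embeddings can be computed in polynomial time.*

**Proposition 3.** *For every $h$ there are $\mu$ and $\tau$ such that:*

*(a) no $h$-almost-embeddable graph has a $K_\mu$ minor;*

*(b) an $h$-almost-embeddable graph with no apices, all of whose vertices belong to vortices, has treewidth at most $\tau$.*

Part (a) is proved by Joret and Wood [17]. Part (b) is standard. Inside each disc, join consecutive society vertices and add a vertex adjacent to all of them. Every component of the drawn graph then has diameter at most $3h$, and hence bounded treewidth [6]. In a tree decomposition of this graph, replace each $u_j$ by $B_j$.

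## 3 A subexponential algorithm for paths between terminals

**Theorem 1.** *For every fixed $g$, Long Directed $(s,t)$-Path on digraphs of Euler genus at most $g$ can be solved in time $2^{O(\sqrt k\log^3k)}n^{O(1)}$ by a randomized algorithm with one-sided error.*

*Proof.* We may assume $2\le k\le n$. Let $U$ be the underlying graph of $G$, drawn in a surface of Euler genus at most $g$. Graphs of Euler genus at most $g$ exclude a fixed minor, so Lemma 2 applies.

We first use Lemma 2 to search for an $(s,t)$-path of each length $k,\dots,4k$. If there is one, we are done. Suppose that there is none but that the instance has a solution. Let $P=p_0p_1\cdots p_L$ be a shortest solution, so $L\ge4k+1$. The sets and functions defined next depend on $P$ and are used only in the analysis.

Put
$$B=\{p_{L-k+1},\dots,p_L\},\qquad d(z)=\operatorname{dist}_{G-B}(s,z)\quad\text{for }z\notin B,$$
where $d(z)$ may be infinite.

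**Claim 1.** *We have $d(p_i)=i$ for $0\le i\le L-k$. Moreover, if $z\notin B$ has an out-neighbour in $B$ and $d(z)\ge k$, then $d(z)\ge L-k$.*

*Proof of Claim 1.* If $d(p_i)<i$, then $G-B$ has an $(s,p_{L-k})$-path with fewer than $L-k$ arcs. Appending the last $k$ arcs of $P$ gives a solution shorter than $P$, a contradiction.

For the second statement, let $(z,p_j)$ be an arc with $p_j\in B$, and assume that $d(z)$ is finite. Concatenate a shortest $(s,z)$-path in $G-B$, this arc, and $P[p_j,t]$. The result is a path of length $d(z)+1+L-j\ge k$. By the minimality of $P$, we get $d(z)\ge j-1\ge L-k$. ∎

Let $A=\{z\notin B:d(z)\le k\}$. By Claim 1, the vertices $p_{k+1},\dots,p_{L-k}$ lie in one component of $U-(A\cup B)$. Let $M$ be the vertex set of that component. The sets $A,B,M$ are disjoint, each induces a connected subgraph of $U$, and every edge leaving $M$ ends in $A\cup B$.

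Define an integer cochain on $U$ by
$$\kappa(x,y)=\begin{cases}1&\text{if }x\in A,\ y\in M,\\-1&\text{if }x\in M,\ y\in A,\\0&\text{otherwise.}\end{cases}$$

**Claim 2.** *The cochain $\kappa$ charges at most $2g+2$ facial walks.*

*Proof of Claim 2.* A charged walk meets both $A$ and $M$. A closed walk enters $M$ as often as it leaves $M$, so a closed walk avoiding $B$ has $\kappa$-sum zero. Hence every charged walk also meets $B$.

Suppose that there are $r\ge2$ charged walks. Draw a new vertex alongside each, and contract each of $A,B,M$ to a single vertex. This gives a drawing of $K_{3,r}$ in the surface. Euler's formula for bipartite graphs yields $3r\le2(r+3)-4+2g$, that is, $r\le2g+2$. ∎

We now use the BFS levels $d$ to measure progress around the triangle $A,M,B$. Let $\Lambda=L-2k+1$, and put
$$\psi(z)=\min\{d(z)-(L-k+1),\,0\}\quad\text{for }z\in M,\qquad \psi(z)=0\quad\text{for }z\notin M.$$
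Since $d\ge k+1$ on $M$, we have $1-\Lambda\le\psi\le0$. Define the *gain* of an arc by
$$\gamma(x,y)=\psi(y)-\psi(x)+\Lambda\,\kappa(x,y).$$
The total gain of a walk is determined by its ends and its $\kappa$-sum.

**Claim 3.** *Every arc of $G$ has gain at most $1$.*

*Proof of Claim 3.* An arc with both ends outside $M$ has gain zero. An arc $(x,y)$ inside $M$ satisfies $d(y)\le d(x)+1$, so its gain is at most one. Four cases remain.

- If $x\in A$ and $y\in M$, then $d(y)=k+1$. Thus $\psi(y)=1-\Lambda$, and the gain is $1$.
- If $x\in M$ and $y\in A$, the gain is $-\psi(x)-\Lambda\le-1$.
- If $x\in B$ and $y\in M$, the gain is $\psi(y)\le0$.
- If $x\in M$ and $y\in B$, then $d(x)\ge L-k$ by Claim 1. The gain is $-\psi(x)\le1$. ∎

Consider the four subpaths
$$S_1=P[p_0,p_k],\quad S_2=P[p_k,p_{2k}],\quad S_3=P[p_{L-2k},p_{L-k}],\quad S_4=P[p_{L-k},p_L].$$
The next claim is the main step of the proof.

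**Claim 4.** *Let $j\in\{1,2,3,4\}$, and let $Q_j$ be a path with $k$ arcs that has the same ends and the same $\kappa$-sum as $S_j$. Then $Q_j$ contains no vertex $p_i$ with $2k<i<L-2k$.*

*Proof of Claim 4.* Let $\lambda_i$ be the gain of $P[p_0,p_i]$. By Claim 1,
$$\lambda_i=\begin{cases}0&\text{if }i\le k,\\ i-k&\text{if }k\le i\le L-k,\\ \Lambda&\text{if }i>L-k.\end{cases}$$
Also $\lambda_i\equiv\psi(p_i)\pmod\Lambda$.

Write $S_j=P[p_a,p_{a+k}]$. The gain of $Q_j$ equals that of $S_j$, namely $\lambda_{a+k}-\lambda_a$. For a vertex $z$ of $Q_j$, put $\lambda(z)=\lambda_a+\gamma(Q_j[p_a,z])$. Then $\lambda(z)\equiv\psi(z)\pmod\Lambda$. Applying Claim 3 to the parts of $Q_j$ before and after $z$ gives
$$\lambda_{a+k}-k\le\lambda(z)\le\lambda_a+k.$$
For $j=1,2,3,4$, these intervals are respectively
$$[-k,k],\qquad[0,k],\qquad[\Lambda-k-1,\Lambda-1],\qquad[\Lambda-k,\Lambda+k-1].$$
In every case, $\psi(z)$ is congruent modulo $\Lambda$ to an integer in $[-k-1,k]$.

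If $2k<i<L-2k$, then $\psi(p_i)$ is congruent to $i-k\in[k+1,\Lambda-k-2]$. The intervals $[-k-1,k]$ and $[k+1,\Lambda-k-2]$ partition a set of $\Lambda$ consecutive integers. Therefore $z\ne p_i$. ∎

We can now complete the algorithm. Choose a prime $q$ with $2k<q<4k$, and let $\Phi$ be the list given by Lemma 1 for $U$ and $b=2g+2$. For every $\varphi\in\Phi$, all distinct $x_1,x_2,y_2,y_1\in V(G)\setminus\{s,t\}$, and all $r_1,\dots,r_4\in\mathbb Z_q$, do the following.

1. Use Lemma 2 to search for disjoint paths $Q_1\circ Q_2$ and $Q_3\circ Q_4$. Here $Q_1,\dots,Q_4$ run from $s$ to $x_1$, from $x_1$ to $x_2$, from $y_2$ to $y_1$, and from $y_1$ to $t$, respectively. Each $Q_j$ must have exactly $k$ arcs and satisfy $\varphi(Q_j)=r_j$.
2. If such paths are found, use breadth-first search to look for an $(x_2,y_2)$-path $Q$ avoiding all their other vertices. If it exists, return $Q_1\circ Q_2\circ Q\circ Q_3\circ Q_4$.

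If no iteration returns a path, we answer no. Every returned path is a solution.

Conversely, by Claim 2, some $\varphi\in\Phi$ is equivalent to $\kappa$ modulo $q$. Consider the iteration with this $\varphi$, with
$$(x_1,x_2,y_2,y_1)=(p_k,p_{2k},p_{L-2k},p_{L-k}),$$
and with $r_j=\varphi(S_j)$. The paths $S_1,\dots,S_4$ are feasible in step 1, so with high probability this step finds some $Q_1,\dots,Q_4$.

The paths $Q_j$ and $S_j$ have the same ends and the same $\varphi$-sum, so $\kappa(Q_j)\equiv\kappa(S_j)\pmod q$. These two sums differ by at most $2k<q$, and hence they are equal. By Claim 4, the path $P[p_{2k},p_{L-2k}]$ is available in step 2. The algorithm therefore returns a solution.

For fixed $g$ there are polynomially many calls to Lemma 2, each with a pattern on at most $4k+2$ vertices. This gives the stated running time. ∎

**Corollary 1.** *Longest Detour on planar digraphs can be solved in time $2^{O(\sqrt k\log^3k)}n^{O(1)}$ by a randomized algorithm with one-sided error.*

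*Proof.* The proof of [8, Theorem 1] solves Longest Detour in polynomial time using three subroutines:

- Exact Detour on $G$, with offsets $\ell<2k$;
- 3-Disjoint Paths on $G$;
- Long Directed $(s,t)$-Path on induced subgraphs of $G$, with parameter at most $2k$.

Exact Detour asks for an $(s,t)$-path of length exactly $\operatorname{dist}_G(s,t)+\ell$. Bezáková et al. [2] reduce it to polynomially many searches, in subgraphs of $G$, for a path with prescribed ends and prescribed length $O(\ell)$. Lemma 2 performs these searches. The second subroutine takes polynomial time on planar digraphs [22]. The third is Theorem 1. ∎

## 4 Lightest Long Cycle

**Theorem 2.** *For every graph $H$ there is a constant $K$ such that Lightest Long Cycle on an $H$-minor-free digraph $G$ can be solved in deterministic polynomial time, given an oracle that finds a lightest cycle with exactly $\ell$ arcs in $G$, for any given arc weights and any $\ell<Kk$.*

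Lemma 2 implements the oracle, which gives the following.

**Corollary 2.** *For every fixed $H$, Lightest Long Cycle on $H$-minor-free digraphs can be solved by a bounded-error randomized algorithm in time $2^{O(\sqrt k\log^3k)}$ times a polynomial in the input size.*

Subsection 4.1 proves an analogue of Claim 2 for almost-embeddable graphs. Subsection 4.2 gives the algorithm.

### 4.1 Winding numbers in almost-embeddable graphs

Let $\|\cdot\|$ denote distance from zero in the circle $\mathbb R/\mathbb Z$, and let $0<\varepsilon<1/2$. A *circular labelling of mesh $\varepsilon$* of an undirected graph $F$ is a map $\theta:V(F)\to\mathbb R/\mathbb Z$ with two properties.

- **(L1)** $\|\theta(x)-\theta(y)\|\le\varepsilon$ for every edge $xy$.
- **(L2)** For every $\alpha$ and every $\rho\ge0$, the vertices labelled within $\rho$ of $\alpha$ lie in one component of the subgraph induced by the vertices labelled within $\rho+\varepsilon$ of $\alpha$.

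We call this component the *zone* $\mathcal Z(\alpha,\rho)$. It is empty if no label is within $\rho$ of $\alpha$.

When $\|\theta(x)-\theta(y)\|<1/2$, let $\delta(x,y)\in(-1/2,1/2)$ be the representative of $\theta(y)-\theta(x)$. The *displacement* $\delta(W)$ of a sequence of vertices is the sum over its consecutive pairs. For a closed sequence it is an integer, and the sequence *winds* if this integer is nonzero.

We use the following observation repeatedly. If consecutive labels of $W$ are within $\rho<1/2$ of each other, then $W$ meets $\mathcal Z(\alpha,\rho)$ for every $\alpha$ in some arc of length $\min\{|\delta(W)|,1\}$. In particular, if $W$ winds, it meets all these zones.

**Lemma 3.** *Let $R$ be drawn in a surface, let $R'$ be a spanning subgraph, and let $q$ be an odd prime. A $\mathbb Z_q$-cochain on $R'$ that charges $b$ facial walks of $R'$ extends to one on $R$ that charges at most $b$ facial walks of $R$.*

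*Proof.* Add the missing edges $xy$ one at a time.

If $xy$ is attached to two different facial walks $W_1$ and $W_2$, they merge into a walk with sum $\pm\varphi(W_1)\pm\varphi(W_2)$, whatever value we give to $xy$.

Otherwise, $xy$ is attached to one facial walk $W_1\circ W_2$, where $W_1$ runs from $x$ to $y$. Either this walk splits into two, with sums $\varphi(W_1)-\varphi(x,y)$ and $\varphi(W_2)+\varphi(x,y)$, or it becomes a single walk with sum $\varphi(W_1)-\varphi(W_2)-2\varphi(x,y)$. In the first case, choose $\varphi(x,y)$ to make the first sum zero. In the second, choose it to make the only sum zero.

The number of charged walks never increases. ∎

**Lemma 4.** *For every $h$ there are $\varepsilon_0\in(0,1/10)$ and $c\ge h$ with the following property. Given a graph $T$ with an $h$-almost-embedding and an odd prime $q$, one can compute in time $(|V(T)|q)^{O(1)}$ a family $\Phi(T)$ of $\mathbb Z_q$-cochains on $T$.*

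*For every subgraph $F\subseteq T$ and every circular labelling of $F$ of mesh $\varepsilon_0$, there are $\varphi\in\Phi(T)$ and $X\subseteq V(T)$ with $|X|\le c$ such that*
$$\varphi(W)\equiv\delta(W)\pmod q\qquad\text{for every closed walk }W\text{ in }F-X.$$

*Proof.* Take $\mu$ and $\tau$ from Proposition 3, and set
$$N_2=\tau+h+2,\qquad\eta=\frac1{5N_2},\qquad N_1=5N_2(\mu+h+1),\qquad\varepsilon_0=\frac1{5N_1}.$$
Put $b=\mu N_1+2(\tau+1)^2$ and $c=h+(\tau+1)^2$.

Obtain $R$ from $T_0$ by placing a *hub* in each vortex disc and joining it by *spokes* to the society vertices of that vortex. Apply Lemma 1 to $R$ and $b$, with a maximal forest containing all spokes. Transfer each listed cochain to $T$ by keeping its values on $T_0$ and assigning zero to all other edges. These cochains form $\Phi(T)$.

Now fix $F$ and its labelling $\theta$. The $N_1$ *fine zones* $\mathcal Z(j/N_1,\varepsilon_0)$ are pairwise disjoint. So are the $N_2$ *coarse zones* $\mathcal Z(j/N_2,\eta)$. At most $h$ zones of either kind contain an apex.

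Let $R_F$ be the spanning subgraph of $R$ consisting of the spokes and the edges of $T_0$ that belong to $F$. Removing the occurrences of hubs splits a facial walk of $R_F$ into *segments*, whose ends are society vertices. A facial walk without hubs is a single closed segment. Every segment with at least one edge is a walk in $F$. Each society vertex has one spoke, and so it is an end of at most two segments that arise from splitting at hubs.

Call a facial walk *wide* if it has a segment $W$ with $|\delta(W)|\ge\eta$.

**Claim 5.** *Fewer than $\mu N_1$ facial walks of $R_F$ are wide.*

*Proof of Claim 5.* Every wide walk meets $\mu+h$ cyclically consecutive fine zones. If there were $\mu N_1$ wide walks, then $\mu$ of them would meet the same $\mu+h$ zones. At least $\mu$ of these zones contain no apex.

Alongside each of these $\mu$ walks, and outside the vortex discs, draw a new vertex adjacent to its non-hub vertices. Remove the hubs and restore the vortices. The resulting graph is $h$-almost-embeddable. The new vertices and the $\mu$ apex-free zones form a $K_{\mu,\mu}$ minor, and hence a $K_\mu$ minor. This contradicts Proposition 3(a). ∎

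Define a graph $Y$ on the vertices of $F$ that belong to vortices. Its edges are the vortex edges of $F$ and one new edge for each segment with distinct ends in a non-wide facial walk. The new edge joins the ends of the segment and has the same displacement as the segment. Thus adjacent vertices of $Y$ have labels within $\eta$ of each other.

We draw each new edge alongside its segment, so that it crosses neither $R_F$ nor another new edge. By Proposition 3(b), $Y$ has treewidth at most $\tau$.

**Claim 6.** *There is a set $X_1$ of at most $(\tau+1)^2$ vertices such that no cycle of $Y-X_1$ winds.*

*Proof of Claim 6.* Suppose that $Y$ has disjoint winding cycles $Y_1,\dots,Y_{\tau+2}$. Choose $\tau+2$ apex-free coarse zones. Each of them meets every $Y_j$.

Form the union of the vortices, the new edges of $Y$, and the chosen zones. Every zone vertex outside the vortices is connected, through edges of $T_0$ in its zone, to a society vertex of that zone. Contract a forest in which each tree contains one society vertex and which covers all these outside vertices. The resulting graph has treewidth at most $\tau$ by Proposition 3(b). It still contains the cycles $Y_j$, and the zones have become disjoint connected subgraphs $Z_1,\dots,Z_{\tau+2}$, each meeting every $Y_j$.

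The connected subgraphs $Z_i\cup Y_j$ pairwise intersect. By the Helly property of subtrees, some bag of a width-$\tau$ decomposition meets all of them. But a bag has at most $\tau+1$ vertices, so it misses some $Z_i$ and some $Y_j$. This is a contradiction.

Hence $Y$ has no $\tau+2$ disjoint winding cycles. In a width-$\tau$ decomposition of $Y$, each winding cycle occupies a subtree, and no $\tau+2$ of these subtrees are disjoint. Therefore $\tau+1$ nodes meet all the subtrees. Let $X_1$ be the union of their bags. ∎

By Claim 6, we can choose real representatives $\bar\theta(z)$ of the labels so that $\bar\theta(y)-\bar\theta(x)=\delta(x,y)$ on every edge of $Y-X_1$. Choose the representatives arbitrarily on the other vertices of $F$. Then
$$\kappa(x,y)=\delta(x,y)-\bar\theta(y)+\bar\theta(x)$$
is an integer cochain on $F$, and it agrees with $\delta$ on closed walks. It vanishes on the vortex edges of $F-X_1$.

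Consider a segment of a non-wide facial walk. If it is closed, its displacement is an integer of absolute value less than $\eta$, so its $\kappa$-sum is zero. If its ends are distinct and outside $X_1$, its $\kappa$-sum is zero by the choice of $\bar\theta$. Give all spokes the value zero. Then $\kappa$ charges at most $\mu N_1+2|X_1|\le b$ facial walks of $R_F$.

Reduce $\kappa$ modulo $q$ and extend it from $R_F$ to $R$ by Lemma 3. The extension differs from some listed cochain $\varphi$ by the coboundary of a function $\sigma$. Both cochains vanish on the spokes, so $\sigma$ is constant on each hub together with its society vertices. Extend $\sigma$ by that constant to the whole vortex.

With $X=X_0\cup X_1$, the difference $\kappa-\varphi$ is the coboundary of $\sigma$ on every edge of $F-X$. Thus $\varphi$ agrees with $\delta$ modulo $q$ on closed walks in $F-X$. ∎

### 4.2 The algorithm

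*Proof of Theorem 2.* Assume $2\le k\le n$. Replace each weight $w(e)$ by $(n+1)w(e)+1$, and denote the new weights by $w$. An optimal solution for the new weights is optimal for the old ones. All weights are now positive, and two paths of equal weight have equal length.

Let $h$ be two more than the constant of Proposition 2. Take $\varepsilon_0$ and $c$ from Lemma 4, and set $K=\lceil20h/\varepsilon_0\rceil$. Choose a prime $q$ with $k<q<2k$. It is odd.

We call the oracle for every $\ell$ with $k\le\ell<Kk$. It remains to find an optimal solution when there is one, say $C=c_0c_1\cdots c_{L-1}c_0$, with $L\ge Kk$. Indices are taken modulo $L$. Number the vertices so that $A=C[c_0,c_k]$ is a lightest $k$-arc subpath of $C$, and put $a=w(A)$. Define $\omega:\mathbb Z\to\mathbb Z$ by $\omega(0)=0$ and $\omega(i+1)-\omega(i)=w(c_i,c_{i+1})$.

An *excursion* is a walk with at least one arc whose ends lie on $C$ and whose internal vertices do not.

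**Claim 7.** *If $W$ is an excursion from $c_i$ of weight at most $2a$, then it ends in $c_{i+e}$ for some $e$ with $|e|\le2k$. Moreover, $w(W)\ge\omega(i+e)-\omega(i)$, and the inequality is strict if $e\le0$.*

*Proof of Claim 7.* Let $W$ end in $c_{i+e'}$, where $0\le e'<L$. If $e'=0$, take $e=0$. If $L-e'<k$, take $e=e'-L$. In both cases the strict inequality follows from the positivity of the weights.

Otherwise, $W$ contains a path that, together with the $L-e'\ge k$ arcs of $C[c_{i+e'},c_i]$, forms a solution. The optimality of $C$ gives $w(W)\ge\omega(i+e')-\omega(i)$. Any $2k+1$ consecutive arcs of $C$ weigh more than $2a$, so $e'\le2k$. Take $e=e'$. ∎

Call an excursion *light* if its weight is at most $a$. Let $J$ be the undirected graph formed by $C$ and all light excursions. Every walk of weight at most $a$ between two vertices of $C$ lies in $J$.

Put $\theta(c_i)=i/L$. For every other vertex $z$ of $J$, choose a light excursion through $z$, and give $z$ the label of its first vertex. Let $\varepsilon=4k/L$, so that $5h\varepsilon\le\varepsilon_0$.

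**Claim 8.** *The map $\theta$ is a circular labelling of $J$ of mesh $\varepsilon$. A light excursion has displacement $e/L$, where $e$ is given by Claim 7.*

*Proof of Claim 8.* Let $W$ be a light excursion ending in $c_j$, and let $z$ be an internal vertex of $W$. Follow the excursion chosen for $z$ as far as $z$, and then follow $W$. This is an excursion of weight at most $2a$. By Claim 7, $\theta(z)$ is within $2k/L$ of $j/L$. The same holds for the first vertex of $W$.

Thus all labels on $W$ lie in an arc of length $\varepsilon$. This proves (L1) and the statement about displacement. It also shows that every vertex $z$ is connected to $C$ through vertices labelled within $\varepsilon$ of $\theta(z)$. The vertices of $C$ labelled in any given arc induce a connected subgraph, so (L2) follows. ∎

**Claim 9.** *Let $Q$ be a walk in $G$ from $c_0$ to $c_k$ with $w(Q)\le a$ and $\delta(Q)=\delta(A)$. Then $Q$ is a path with $k$ arcs, and $Q\circ C[c_k,c_0]$ is an optimal solution.*

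*Proof of Claim 9.* Split $Q$ into light excursions, and let $e_1,\dots,e_m$ be the corresponding integers from Claim 7. Since $\delta(A)=k/L$, Claim 8 gives $\sum_je_j=k$. Summing the inequalities of Claim 7 yields $w(Q)\ge\omega(k)=a$. Equality must hold, so every $e_j$ is positive. Consequently, $Q$ meets $C$ only in vertices of $A$.

Any $(c_0,c_k)$-path contained in $Q$ therefore forms a solution together with $C[c_k,c_0]$. By optimality, that path has weight at least $a$, so it is all of $Q$. Finally, $w(Q)=w(A)$ implies that $Q$ has $k$ arcs. ∎

We show how to list polynomially many walks, one of which satisfies Claim 9. Try all pairs $(u,v)$ for $(c_0,c_k)$. Apply Proposition 2 to the underlying graph of $G-\{u,v\}$, and add $u$ and $v$ to every bag as apices.

For $\beta\subseteq V(G)$, define a weighted digraph $G_\beta$ on $\beta$. It has an arc $(x,y)$ whenever $x\ne y$ and $G$ has an $(x,y)$-path with no internal vertex in $\beta$. Fix a lightest such path, and give the arc its weight. Replacing arcs by these paths *expands* a walk of $G_\beta$ into a walk of $G$. Conversely, the *trace* of a walk on $\beta$ is the sequence of its vertices in $\beta$. If $\beta$ is a bag, every arc of $G_\beta$ joins vertices that are adjacent in its torso.

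A *chart* is a triple $(\beta,X,\varphi)$ with $X\subseteq\beta$ and $|X|\le c$, of one of two kinds:

- $\beta=V(G)$ and $\varphi=0$;
- $\beta$ is a bag with torso $T$, and $\varphi\in\Phi(T)$.

There are polynomially many charts.

**Claim 10.** *For $(u,v)=(c_0,c_k)$, some chart $(\beta,X,\varphi)$ has the following property. Let $Q$ and $Q'$ be walks of $G$ that lie in $J$, have the same ends in $\beta$, and whose traces are walks of $G_\beta$. Then $\delta(Q)=\delta(Q')$ in each of these cases:*

*(a) both traces consist of a single arc;*

*(b) both traces avoid $X$, have at most $k$ arcs, and have the same $\varphi$-sum.*

*Proof of Claim 10.* If some set $X$ of at most $h$ vertices meets all winding cycles of $J$, take the chart $(V(G),X,0)$. In case (a), the two walks coincide. In case (b), they form a closed walk in $J-X$, which has displacement zero.

Suppose that there is no such set. For each edge of the decomposition tree, choose a winding cycle of $J$ avoiding its adhesion set, and direct the edge towards the side containing that cycle. Let $\beta$ be the bag of a sink.

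Consider a tree edge at the sink. Let $N$ be the union of the bags on its other side, and let $S=N\cap\beta$ be its adhesion set. The cycle chosen for this edge is disjoint from $N$. For $z\in V(J)\cap(N\setminus S)$, the zone $\mathcal Z(\theta(z),\varepsilon)$ contains $z$ and meets that cycle. It must therefore meet $S$. So $\theta(z)$ is within $2\varepsilon$ of the label of a vertex of $S$.

It follows that the labels of $J[N]$ lie in at most $h$ arcs of length $4\varepsilon$. Join consecutive labels of a walk in $J[N]$ by the shorter arc of the circle. The resulting curve stays in a union of at most $h$ arcs of length $5\varepsilon$. Since $5h\varepsilon\le\varepsilon_0<1$, its displacement has absolute value at most $\varepsilon_0$.

A walk of $J$ with ends in $\beta$ and no internal vertex in $\beta$ is a single edge or lies in one such $J[N]$. Its displacement therefore has absolute value at most $\varepsilon_0$. Walks with the same ends have displacements that differ by an integer, so (a) follows.

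Let $F$ be the graph on $V(J)\cap\beta$ in which two distinct vertices are adjacent when such a walk joins them. It is a subgraph of the torso of $\beta$. The restriction of $\theta$ is a circular labelling of $F$ of mesh $\varepsilon_0$. We have just proved (L1), and (L2) follows by taking traces of paths in $J$. Taking traces also preserves displacement.

Let $X$ and $\varphi$ be given by Lemma 4. In case (b), the two traces form a closed walk in $F-X$. Its displacement is divisible by $q$ and has absolute value at most $2k\varepsilon_0<q$. Hence it is zero. ∎

For each chart we compute the following *pieces*:

- the expansion of each arc of $G_\beta$;
- for all $x,y\in\beta\setminus X$ and $r\in\mathbb Z_q$, the expansion of a lightest walk from $x$ to $y$ in $G_\beta-X$ with at most $k$ arcs and $\varphi$-sum $r$, if there is one.

Pieces of the second kind are found by the Bellman–Ford algorithm on pairs consisting of a vertex and a residue.

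We try every concatenation $Q$ of at most $3c+1$ pieces of a chart. Whenever $Q$ is a $(u,v)$-path with exactly $k$ arcs, we close it by a lightest $(v,u)$-path avoiding its internal vertices, if one exists. We return the lightest cycle found in this way or by the oracle. Every cycle considered is a solution, and the running time is polynomial.

To prove optimality, take $(u,v)=(c_0,c_k)$ and the chart of Claim 10. Both ends of $A$ lie in $\beta$. Cut $A$ at each vertex of its trace that belongs to $X$ or is next to a vertex of $X$ in the trace. This gives at most $3c+1$ parts. The trace of each part is a single arc or avoids $X$.

In the first case, replace the part by the expansion of that arc. In the second case, replace it by the piece with the same ends and the same $\varphi$-sum of the trace. The replacement is no heavier than the part. It joins two vertices of $C$ and has weight at most $a$, so it lies in $J$. By Claim 10, it has the same displacement as the part.

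The concatenation of the replacements therefore satisfies Claim 9. The algorithm considers it and closes it to a cycle of weight at most $w(C)$. ∎

## 5 Conclusion

We showed that the square-root running time for short directed paths extends to arbitrarily long paths between terminals in digraphs of bounded genus, and to detours in planar digraphs. For cycles, the same approach handles weights and every proper minor-closed class.

Our two theorems do not have a common generalization yet. Does Long Directed $(s,t)$-Path admit a $2^{\widetilde O(\sqrt k)}n^{O(1)}$ algorithm on $H$-minor-free digraphs? The proof of Claim 2 fails in the presence of vortices. Lemma 4 does not replace it, because an arc may jump arbitrarily far backwards along a shortest solution path, whereas Claim 7 rules this out for a cycle. The weighted version of Theorem 1 is also open, even in the plane.

Randomness enters our algorithms only through Lemma 2. A deterministic version of that lemma with a similar running time would derandomize all our results.
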